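\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\ls}{\lesssim}
\newcommand{\ep}{\epsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\lo}{\mathrm{lo}}
\newcommand{\hi}{\mathrm{hi}}

\title[Sharp threshold for the finite difference scheme]{Sharp regularity threshold for the finite difference scheme for the two-dimensional periodic cubic NLS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The cubic nonlinear Schr\"odinger equation on $\T^2$ is well posed in $H^s$ for every $s>0$, while its standard finite difference approximation is known to converge for data in $H^1$. We prove that the threshold for convergence in the solution space $C_tL_x^2\cap L_{t,x}^4$ is $s=\frac14$. The scheme converges for every datum in $H^s$ with $s>\frac14$, although it is not uniformly stable when $s<\frac12$. On the other hand, there are data in $\bigcap_{s<1/4}H^s$ whose discrete solutions are unbounded in $L^4_{t,x}$.
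\end{abstract}

\maketitle

\section{Introduction}

This article concerns the cubic nonlinear Schr\"odinger equation (NLS)
\begin{equation}\label{NLS}
i\partial_tu+\Delta u-\lambda|u|^2u=0,\qquad u(0)=u_0,
\end{equation}
on $\T^2=\R^2/2\pi\Z^2$, where $\lambda=1$ (defocusing) or $\lambda=-1$ (focusing). Bourgain \cite{B93} proved that \eqref{NLS} is locally well posed in $H^s(\T^2)$ for every $s>0$. His solutions belong to
\begin{equation}\label{class}
C([0,T];L^2(\T^2))\cap L^4([0,T]\times\T^2),
\end{equation}
and the scale-invariant $L^4$ norm is the one that controls the nonlinearity. By the work of Herr and Kwak \cite{HK1,HK2}, these solutions are global in the defocusing case, and also in the focusing case if the mass is below that of the ground state.

Let $h=\frac\pi M$ with $M$ a large integer, and let $\T_h^2=h\Z^2/2\pi\Z^2$. The semi-discrete finite difference method replaces \eqref{NLS} by the discrete equation (DNLS)
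\begin{equation}\label{DNLS}
i\partial_tu_h+\Delta_hu_h-\lambda|u_h|^2u_h=0
\end{equation}
on $\T_h^2$, where
$$\Delta_hf(x)=\sum_{j=1}^2\frac{f(x+he_j)+f(x-he_j)-2f(x)}{h^2}.$$
The two equations are compared by means of the operators used in \cite{HKNY}.

\begin{definition}[Discretization, interpolation and propagator]
Let $D_h^+=(D_{h,1}^+,D_{h,2}^+)$, where $D_{h,j}^+f=h^{-1}(f(\cdot+he_j)-f)$. For $x\in\T_h^2$ and $y\in[0,h)^2$, we set
$$(d_hf)(x)=\frac1{h^2}\int_{x+[0,h)^2}f,\qquad (p_hf_h)(x+y)=f_h(x)+y\cdot D_h^+f_h(x).$$
The flow of \eqref{DNLS}, which is global, is denoted by $U_h(t)$.
\end{definition}

The question is how much regularity of $u_0$ is needed for $p_hU_h(t)d_hu_0$ to converge to the solution of \eqref{NLS} as $h\to0$.

Hong, Kwak, Nakamura and Yang \cite{HKNY} proved convergence in $L^2$, at the rate $\sqrt h$, for $u_0\in H^1(\T^2)$ and a range of powers which includes the defocusing cubic one. They asked whether the counting arguments behind Bourgain's low regularity theory, or decoupling, can be carried over to the lattice. Other continuum limits, at or above the energy level, are found in \cite{KLS,HY,HKY,Ch}. The results for rough data that we are aware of remove high frequencies from the scheme or from the data. They include the two-grid method of Ignat and Zuazua \cite{IZ}, the one-dimensional results \cite{KOVW,Ou,Choi}, and the filtered splitting method of Ji, Ostermann, Rousset and Schratz \cite{JORS}. To our knowledge, convergence of the unmodified scheme on $\T^2$ has not been shown for any $s<1$.

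\begin{remark}\label{flat remark}
The obstruction is that the symbol of $\Delta_h$ is constant on the lines $k_1\pm k_2=M$. As a result, for each $\alpha>0$,
\begin{equation}\label{flat}
u_h(t,hm)=\alpha e^{-it(4h^{-2}+\lambda\alpha^2)}(-1)^{m_1}\mathbf 1_{\{m_1\equiv m_2\ (\mathrm{mod}\ 2M)\}}
\end{equation}
is an exact solution of \eqref{DNLS}. Its discrete $H^s$ norm is comparable to $\alpha h^{\frac12-s}$. Let $s<\frac12$, and take $\alpha=h^{s-\frac12}$ and $\alpha'=(\alpha^2+\pi/T)^{1/2}$. The corresponding solutions are bounded in $H^s$, their distance at time $0$ tends to zero, and their distance at time $T$ does not. Hence, below $H^{1/2}$, the flows $U_h(t)$ are not uniformly equicontinuous on bounded sets, and convergence cannot be derived from a contraction argument that is uniform in $h$. The same mechanism is known for the hyperbolic Schr\"odinger equation \cite{GT,W}.
\end{remark}

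We work instead on time intervals that shrink with $h$, where the lattice counting problem has the following answer. The spaces $L_h^q$ are defined in Section \ref{sec:prelim}.

\begin{theorem}[Short-time Strichartz estimate]\label{Strichartz}
For $h\le\frac12$ and $h\le\tau\le1$,
$$\|e^{it\Delta_h}f\|_{L^4([0,\tau];L_h^4)}^4\ls\Big(\tau h^{-1}+\tau^{\frac13}h^{-\frac23}|\log h|\Big)\|f\|_{L_h^2}^4.$$
\end{theorem}

With $\tau=1$, this loses a quarter of a derivative, which reaches only $s>\frac12$ in a contraction argument. Our main results show that the true threshold is $\frac14$. Below, $u$ is Bourgain's solution of \eqref{NLS}, $T$ is any finite time smaller than its lifespan, and both signs of $\lambda$ are allowed.

\begin{theorem}[Continuum limit above $H^{1/4}$]\label{main}
Let $\frac14<s\le1$ and $u_0\in H^s(\T^2)$, and put $u_h(t)=U_h(t)d_hu_0$. For every $\ep>0$, there is $C$ such that, for all sufficiently small $h$,
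\begin{align*}
\|p_hu_h-u\|_{C([0,T];L^2)}&\le C\big(h^{\frac s2}+h^{3s-\frac34-\ep}\big),\\
\|p_hu_h-u\|_{L^4([0,T]\times\T^2)}&\le Ch^{\min\{\frac s2,\,s-\frac14\}-\ep}.
\end{align*}
\end{theorem}

\begin{theorem}[Divergence below $H^{1/4}$]\label{divergence}
There are data $u_0\in\bigcap_{s<1/4}H^s(\T^2)$, with arbitrarily small $L^2$ norm, such that
$$\limsup_{h\to0}\|p_hU_h(t)d_hu_0\|_{L^4([0,T]\times\T^2)}=\infty\quad\text{for every }T>0.$$
Such data are residual among the functions in this Fr\'echet space that satisfy $u_0(x_2,x_1)=-u_0(x_1,x_2)$.
\end{theorem}

For these data the solution of \eqref{NLS} does belong to \eqref{class}, so the failure is caused by the scheme. It can be repaired in the whole range $s>0$ by changing only the initial values. Let $P_{\le K}$ be the projection onto the frequencies $|k|_\infty\le K$.

\begin{theorem}[Continuum limit for truncated data]\label{filtered}
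Let $0<s\le1$ and $u_0\in H^s(\T^2)$, and put $u_h(t)=U_h(t)d_hP_{\le h^{-3/4}}u_0$. For every $\ep>0$ and all sufficiently small $h$,
$$\|p_hu_h-u\|_{C([0,T];L^2)}+h^\ep\|p_hu_h-u\|_{L^4([0,T]\times\T^2)}\le Ch^{\frac s2}.$$
\end{theorem}

The proof of Theorem \ref{main} does not approximate the frequencies of size $h^{-1}$, where the dynamics can be unstable. It shows only that they stay small. The discrete energy is of size $h^{2s-2}$, which is large, but its conservation keeps the $L^2$ norm at these frequencies of size $h^s$ for all times. On intervals of length about $h^{1/2}$ they are governed by Theorem \ref{Strichartz}, and summation over these intervals gives the bound $h^{s-\frac14}$ in $L^4_{t,x}$, up to a logarithm. This is enough to treat them as a forcing term for the lower frequencies, where the symbol is convex and decoupling applies.

For Theorem \ref{divergence}, we place a wave of the form \eqref{flat} next to the nodal line of a smooth antisymmetric solution. A smoothing estimate across that line shows that the wave survives.

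\begin{remark}
$(i)$ The constant in Theorem \ref{main} depends on $u$ only through the norm $\|u\|_{X^{s,b}([0,T])}$ recalled in Section \ref{sec:prelim}. Among bounds of this kind, the order $h^{s/2}$, which we obtain for $s>\frac3{10}$, is optimal. This is seen from the plane waves $K^{-s}e^{iKx_1}$ with $K\sim h^{-1/2}$.\\
$(ii)$ The threshold is sharp for convergence in the space \eqref{class}. We do not settle the endpoint $s=\frac14$, nor whether the unmodified scheme converges in the weaker norm $C_tL_x^2$ when $0<s\le\frac14$.\\
$(iii)$ Summing Strichartz estimates over frequency-dependent intervals is a method of \cite{BGT,KT}. Conserved or almost conserved quantities are used to suppress the degenerate frequencies on the line in \cite{KOVW,Ou}, and Bourgain spaces are used for error estimates on $\T^2$ in \cite{JORS}.
\end{remark}

Section \ref{sec:prelim} collects basic tools. Section \ref{sec:Str} contains the Strichartz estimates, and Section \ref{sec:bound} derives from them an a priori bound for DNLS. Theorems \ref{main} and \ref{filtered} are proved in Section \ref{sec:limit}, and Theorem \ref{divergence} in Section \ref{sec:div}.

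\section{Preliminaries}\label{sec:prelim}

Implicit constants never depend on $h$. We write $\N(u)=|u|^2u$.

\subsection{Fourier analysis on a periodic lattice}
Let $\|f\|_{L_h^q}^q=h^2\sum_{x\in\T_h^2}|f(x)|^q$, and let $\la\cdot,\cdot\ra$ be the inner product of $L_h^2$. Space-time norms over a time interval $I$ are abbreviated as $\|\cdot\|_{L^q(I)}$ when the two exponents are equal. A lattice function has an expansion $f=\sum_k\hat f(k)e^{ik\cdot x}$ with $k\in\{-M,\dots,M-1\}^2$, and frequencies are added modulo $2M$. The operator $-\Delta_h$ has the symbol
$$\omega_h(k)=\frac2{h^2}\sum_{j=1}^2(1-\cos hk_j),\qquad\big|\omega_h(k)-|k|^2\big|\ls h^2|k|^4.$$
We also put $\omega_0(k)=|k|^2$.

We say that $f$ has \emph{low frequency} if $\hat f$ is supported in $|k|_\infty\le M/4$. Such an $f$ is identified with the corresponding trigonometric polynomial on $\T^2$. For a product of at most four low frequency functions, the lattice sum equals the integral over $\T^2$. In particular, $\|f\|_{L_h^q}=\|f\|_{L^q}$ for $q=2,4$.

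Solutions of \eqref{DNLS} conserve the $L_h^2$ norm and the energy
$$E_h(f)=\tfrac12\|D_h^+f\|_{L_h^2}^2+\tfrac\lambda4\|f\|_{L_h^4}^4.$$
We use the uniform Gagliardo--Nirenberg inequality \cite[Section 2]{HKNY},
\begin{equation}\label{GN}
\|f\|_{L_h^4}^4\ls\|f\|_{L_h^2}^2\big(\|f\|_{L_h^2}^2+\|D_h^+f\|_{L_h^2}^2\big).
\end{equation}

Fix a real $\chi\in C^\infty(\T^2)$ which equals $1$ for $|\theta|_\infty\le\frac\pi8$ and is supported in $|\theta|_\infty\le\frac\pi4$. Let $\Pi$ be the multiplier with symbol $\chi(hk)$. Then $\Pi f$ has low frequency.

\begin{lemma}\label{cutoff}
For $1\le q\le\infty$, we have $\|\Pi f\|_{L_h^q}\ls\|f\|_{L_h^q}$ and $\|(1-\Pi)f\|_{L_h^q}\ls h\|D_h^+f\|_{L_h^q}$.
\end{lemma}

\begin{proof}
A multiplier $m(hk)$ with $m\in C^\infty(\T^2)$ is a combination of lattice translations whose coefficients are the Fourier coefficients of $m$. It is therefore uniformly bounded on $L_h^q$. For the second inequality, write $1-\chi=\sum_jm_j(\theta)(e^{i\theta_j}-1)$ with the smooth functions $m_j=(1-\chi)(e^{-i\theta_j}-1)/\sum_l|e^{i\theta_l}-1|^2$.
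\end{proof}

\subsection{Discretization and interpolation}

\begin{lemma}\label{transfer}
Let $q\in\{2,4\}$ and $0\le s\le1$.
\begin{enumerate}
\item $\|p_hf_h\|_{L^q}\sim\|f_h\|_{L_h^q}$.
\item $\|d_hf\|_{L_h^2}\le\|f\|_{L^2}$ and $\|D_h^+d_hf\|_{L_h^2}\ls h^{s-1}\|f\|_{H^s}$.
\item If $v$ has low frequency, then $\|d_hv-v\|_{L_h^q}+\|p_hv-v\|_{L^q}\ls h\|\nabla v\|_{L^q}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is the equivalence of norms on the space of affine functions on one cell. Part (2) follows from Jensen's inequality and $\|f(\cdot+he_j)-f\|_{L^2}\ls h^s\|f\|_{H^s}$. For (3), note that for $y\in[0,h]^2$,
$$\|v(\cdot+y)-v\|_{L_h^q}=\|v(\cdot+y)-v\|_{L^q}\ls h\|\nabla v\|_{L^q}.$$
Average this in $y$, and use it with $y=he_j$ for the linear term of $p_hv$.
\end{proof}

\subsection{Bourgain spaces}
For $h\ge0$, where $h=0$ refers to $\T^2$ and $\Delta_0=\Delta$, let
$$\|f\|_{X_h^b}=\|e^{-it\Delta_h}f\|_{H^b_t(\R;L^2)}.$$
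Let $X_h^b(I)$ be the space of restrictions to $I$, and let $X^{s,b}=\la\nabla\ra^{-s}X_0^b$. For $\frac12<b<1$, $|I|\le1$ and $t_0\in I$, we have
\begin{equation}\label{Duhamel}
\|f\|_{C(I;L_h^2)}\ls\|f\|_{X_h^b(I)}\ls\|f(t_0)\|_{L_h^2}+\sup_{\|\phi\|_{X_h^{1-b}}\le1}\Big|\int_I\la(i\partial_t+\Delta_h)f,\phi\ra\,dt\Big|.
\end{equation}
These are estimates in the time variable only, so they do not depend on the symbol; see \cite[Section 2.6]{Tao}.

The only fact about \eqref{NLS} used in the convergence proof is the following consequence of \cite{B93}. If $u_0\in H^s$ with $s>0$ and $T$ is smaller than the lifespan, then $u\in X^{s,b}([0,T])$ for some $b>\frac12$.

\section{Strichartz estimates on a periodic lattice}\label{sec:Str}

\subsection{Short-time estimate for all frequencies}
Fix $\psi(t)=2(\sin\frac t2/\frac t2)^2$. It is nonnegative, it is at least $1$ on $[-1,1]$, and its Fourier transform is bounded and supported in $[-1,1]$.

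\begin{lemma}[Counting]\label{counting}
Let $0<c_1,c_2\le1$, $\sigma>0$ and $E\in\R$. The set
$$S=\{\theta\in\T^2:|c_1\cos\theta_1+c_2\cos\theta_2-E|\le\sigma\}$$
contains at most
$$C\Big(\frac1h+\frac{\sigma\log(2+\sigma^{-1})}{h^2\sqrt{c_1c_2}}\Big)$$
points of any translate of $\T_h^2$.
\end{lemma}

\begin{proof}
Each horizontal or vertical circle meets $S$ in at most two arcs. On such a circle, the number of grid points in $S$ differs by $O(1)$ from $h^{-1}$ times the length of the intersection. Applying this first to rows and then to columns, we bound the number of points by $h^{-2}|S|+O(h^{-1})$.

To estimate the area, we bound $\mathbf 1_S$ by $\psi(\sigma^{-1}(c_1\cos\theta_1+c_2\cos\theta_2-E))$ and use Fourier inversion. By stationary phase,
$$\Big|\int_\T e^{itc_j\cos\theta}d\theta\Big|\ls\la c_jt\ra^{-\frac12}\le c_j^{-\frac12}\la t\ra^{-\frac12}.$$
Hence $|S|\ls\sigma(c_1c_2)^{-1/2}\int_{|t|\le1/\sigma}\la t\ra^{-1}dt$, which proves the lemma.
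\end{proof}

\begin{proof}[Proof of Theorem \ref{Strichartz}]
Let $a_k=\hat f(k)$, normalized by $\sum|a_k|^2=1$. By Plancherel's theorem for $(e^{it\Delta_h}f)^2$, the left-hand side is at most a constant times
$$\sum_pI_p,\qquad I_p=\int_\R\psi\Big(\frac t\tau\Big)\Big|\sum_ka_ka_{p-k}e^{-it\Omega_p(k)}\Big|^2dt.$$
Here $p\in\{-M,\dots,M-1\}^2$ and, with $c_j=\cos\frac{hp_j}2\ge0$,
$$\Omega_p(k)=\omega_h(k)+\omega_h(p-k)=\frac8{h^2}-\frac4{h^2}\sum_{j=1}^2c_j\cos h\Big(k_j-\frac{p_j}2\Big).$$
We split the sum according to the size of $c_1c_2$, at the level $\delta=(h^2/\tau)^{2/3}$.

Since $c_j\sim h(M-|p_j|)$, the number of $p$ with $c_1c_2\le\delta$ is $O(h^{-1}+\delta h^{-2}|\log h|)$. For each of them we use the bound $I_p\ls\tau$, which follows from the Cauchy--Schwarz inequality.

If $c_1c_2>\delta$, we expand the square. Only pairs $k,k'$ with $|\Omega_p(k)-\Omega_p(k')|\le\tau^{-1}$ contribute. By Schur's test and Lemma \ref{counting} with $\sigma=h^2/(4\tau)$,
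\begin{align*}
I_p&\ls\tau\,\sup_E\#\{k:|\Omega_p(k)-E|\le\tau^{-1}\}\sum_k|a_k|^2|a_{p-k}|^2\\
&\ls\big(\tau h^{-1}+\delta^{-\frac12}|\log h|\big)\sum_k|a_k|^2|a_{p-k}|^2.
\end{align*}
Summing in $p$, we obtain
$$\sum_pI_p\ls\tau h^{-1}+\big(\tau\delta h^{-2}+\delta^{-\frac12}\big)|\log h|.$$
Both terms in the parentheses equal $\tau^{1/3}h^{-2/3}$.
\end{proof}

\subsection{Estimates for low frequencies}
We use the following consequence of the decoupling theorem of Bourgain and Demeter \cite[Theorem 2.2 and Section 7]{BD}. Let $\Phi$ be a real function on $[0,1]^2$ with $\mathrm{Id}\le D^2\Phi\le3\,\mathrm{Id}$, and let $\Xi\subset[0,1]^2$ be $K^{-1}$-separated. For every cube $Q\subset\R^3$ of side at least $K^2$,
\begin{equation}\label{BD}
\Big(\frac1{|Q|}\int_Q\Big|\sum_{\xi\in\Xi}a_\xi e^{i(y\cdot\xi-t\Phi(\xi))}\Big|^4dy\,dt\Big)^{\frac14}\le CK^\ep\|a\|_{\ell^2},
\end{equation}
where $C$ depends only on $\ep>0$ and on an upper bound for $\|\Phi\|_{C^3}$.

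In the next lemma, $h\ge0$ and $K\ge1$ is an integer. When $h>0$, all functions have low frequency and $K\le M$.

\begin{lemma}\label{elliptic}
For every $\ep>0$, the following holds for all $b>\frac12$ sufficiently close to $\frac12$ and all intervals with $|I|\le1$.
\begin{enumerate}
\item If $\hat\phi(t)$ is supported in a square of side $K$, then $\|\phi\|_{L^4(I)}\ls K^\ep\|\phi\|_{X_h^{1-b}}$.
\item If $\hat f(t)$ is supported in $|k|_\infty\le K$, then for every $\phi$,
$$\|f\phi\|_{L^2(I)}\ls K^\ep\|f\|_{L^4(I)}\|\phi\|_{X_h^{1-b}}.$$
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $\ep<1$. Choose a smooth $\varphi$ on $\R$ which equals $2(1-\cos\theta)$ on $[-\frac\pi4,\frac\pi4]$ and satisfies $1\le\varphi''\le3$ and $|\varphi'''|\ls1$. At low frequencies, $\omega_h$ agrees with $\omega(k)=h^{-2}\sum_j\varphi(hk_j)$. For $h=0$, take $\omega=\omega_0$.

For the square $k_0+[0,K]^2$, the function
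$$\Phi(\xi)=K^{-2}\big(\omega(k_0+K\xi)-\omega(k_0)-K\nabla\omega(k_0)\cdot\xi\big)$$
satisfies the hypotheses of \eqref{BD} uniformly, because $hK\le\pi$. We change variables to $(y,t')=(K(x-t\nabla\omega(k_0)),K^2t)$, take $Q$ of side $2\pi K^2$, and use periodicity in $y$. This gives the $L^4$ bound $K^{\ep/2}$ for free solutions with frequencies in the square. By the transference principle \cite[Lemma 2.9]{Tao},
$$\|\phi\|_{L^4(I)}\ls K^{\frac\ep2}\|\phi\|_{X_h^{b_1}}\quad\text{for every }b_1>\tfrac12.$$
Bernstein's inequality in $x$ and the Sobolev inequality in $t$ give $\|\phi\|_{L^4(I)}\ls K^{1/2}\|\phi\|_{X_h^{1/4}}$. Interpolation yields the factor $K^\ep$ with the exponent $(1-\ep)b_1+\frac\ep4$, which is less than $\frac12$ if $b_1$ is close to $\frac12$. This proves (1).

For (2), write $\phi=\sum_C\phi_C$ according to a tiling of $\Z^2$ by squares of side $K$. The products $f\phi_C$ have boundedly overlapping Fourier supports. Hence
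$$\|f\phi\|_{L^2(I)}^2\ls\|f\|_{L^4(I)}^2\sum_C\|\phi_C\|_{L^4(I)}^2,$$
and we apply (1) to each $\phi_C$.
\end{proof}

\section{A priori bound for the discrete NLS}\label{sec:bound}

The next estimate holds for every solution of DNLS. It gains three quarters of a derivative over the trivial cost $h^{-1}$ of $D_h^+$ when it is combined with Lemma \ref{cutoff}.

\begin{proposition}\label{apriori}
Let $h\le\frac12$, and let $u_h$ solve \eqref{DNLS}. For every $T>0$,
$$\|D_h^+u_h\|_{L^4([0,T])}\ls h^{-\frac14}|\log h|^{\frac12}\big(1+T^{\frac14}+\|u_h\|_{L^4([0,T])}\big)\|D_h^+u_h\|_{C([0,T];L_h^2)}.$$
\end{proposition}

\begin{proof}
Put $A=h^{-1/2}|\log h|$, and let $J=[t_0,t_1]$ have length at most $h^{1/2}$. Theorem \ref{Strichartz} with $\tau=h^{1/2}$, its dual and the Christ--Kiselev lemma \cite{CK} give
$$\|f\|_{L^4(J)}\ls A^{\frac14}\|f(t_0)\|_{L_h^2}+A^{\frac12}\|(i\partial_t+\Delta_h)f\|_{L^{4/3}(J)}.$$
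We apply this to $f=D_{h,j}^+u_h$. Since
$$|D_{h,j}^+\N(u_h)|\ls\big(|u_h|^2+|u_h(\cdot+he_j)|^2\big)|f|,$$
we obtain
$$\|f\|_{L^4(J)}\ls A^{\frac14}\|f(t_0)\|_{L_h^2}+A^{\frac12}\|u_h\|_{L^4(J)}^2\|f\|_{L^4(J)}.$$
If $A\|u_h\|_{L^4(J)}^4\le c$ for a small absolute constant $c$, the last term can be absorbed, and then
\begin{equation}\label{one interval}
\|f\|_{L^4(J)}^4\ls A\|f\|_{C(J;L_h^2)}^4.
\end{equation}
The interval $[0,T]$ can be divided into intervals $J$ with these two properties, and their number is at most a constant times
$$1+Th^{-\frac12}+A\|u_h\|_{L^4([0,T])}^4\ls A\big(1+T+\|u_h\|_{L^4([0,T])}^4\big).$$
Summing \eqref{one interval} over them proves the proposition.
\end{proof}

\section{Proof of the continuum limit}\label{sec:limit}

We prove a statement which contains both convergence theorems. It says that the scheme converges as soon as the discrete energy is smaller than $h^{-3/2}$ by a power of $h$.

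\begin{proposition}\label{general}
Let $0<s\le1$, $0<\gamma\le\frac34$ and $b>\frac12$, and let $u\in X^{s,b}([0,T])$ solve \eqref{NLS}. Suppose that $u_h$ solves \eqref{DNLS} and
\begin{equation}\label{data}
\|u_h(0)-d_hu_0\|_{L_h^2}\le Rh^{\frac s2},\qquad\|D_h^+u_h(0)\|_{L_h^2}\le Rh^{\gamma-\frac34}.
\end{equation}
Then, for every $\ep>0$ and all sufficiently small $h$,
\begin{align*}
\|p_hu_h-u\|_{C([0,T];L^2)}&\ls h^{\frac s2}+h^{\frac14+\gamma-\ep}+h^{3\gamma-2\ep},\\
\|p_hu_h-u\|_{L^4([0,T])}&\ls h^{\min\{\frac s2,\gamma\}-3\ep}.
\end{align*}
The constants, and the required smallness of $h$, depend only on $s,\gamma,b,\ep,R,T$ and $\|u\|_{X^{s,b}([0,T])}$.
\end{proposition}

\begin{proof}[Proof of Theorems \ref{main} and \ref{filtered}, assuming Proposition \ref{general}]
By Lemma \ref{transfer}(2), the datum $d_hu_0$ satisfies \eqref{data} with $\gamma=s-\frac14$. For the truncated datum, we have
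$$\|u_0-P_{\le h^{-3/4}}u_0\|_{L^2}\ls h^{\frac{3s}4},\qquad\|P_{\le h^{-3/4}}u_0\|_{H^1}\ls h^{\frac{3s}4-\frac34},$$
so that \eqref{data} holds with $\gamma=\frac{3s}4$. Inserting these values and renaming $\ep$ gives the two theorems.
\end{proof}

\subsection{The reference solution}
Put $\kappa=\frac12\min\{\frac s2,\gamma\}$. We may assume that $\ep\le\kappa/10$, and we decrease $b$ so that Lemma \ref{elliptic} applies. Throughout, $I\subset[0,T]$ is an interval with $|I|\le1$.

Let $L$ be the dyadic number with $\frac12h^{-1/2}<L\le h^{-1/2}$, and set
$$v=P_{\le L}u.$$
For small $h$ we have $3L\le M/8$. Thus $v$ and $\N(v)$ have low frequency and are fixed by $\Pi$.

For dyadic $K$, let $P_K=P_{\le K}-P_{\le K/2}$, with $P_1=P_{\le1}$. Lemma \ref{elliptic}(1) with $h=0$ and Bernstein's inequality give
\begin{equation}\label{uK}
\|P_Ku\|_{L^4(I)}\ls\min\big\{K^{\ep-s},|I|^{\frac14}K^{\frac12}\big\}\ls|I|^{\frac s{20}}K^{-\frac s2}.
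\end{equation}
The last bound is the geometric mean with weights $1-\frac s5$ and $\frac s5$. Summing Lemma \ref{elliptic}(2) over $K$, we obtain
\begin{align}
\|v\phi\|_{L^2(I)}&\ls|I|^{\frac s{20}}\|\phi\|_{X_h^{1-b}}&&\text{for low frequency }\phi,\label{bilinear h}\\
\|f\phi\|_{L^2(I)}&\ls\|\phi\|_{X_0^{1-b}}&&\text{for }f=u\text{ or }f=P_{\le K}u.\label{bilinear 0}
\end{align}
The first bound in \eqref{uK} and Bernstein's inequality also give
\begin{equation}\label{v bounds}
\|v\|_{L^4([0,T])}\ls1,\qquad\|v\|_{L^2([0,T];L^\infty)}\ls h^{-\ep}\big(1+h^{\frac s2-\frac14}\big).
\end{equation}
Finally, by \eqref{uK} and Lemma \ref{transfer}(3), with $hL\le h^{1/2}$,
\begin{equation}\label{v close}
\|p_hv-u\|_{C([0,T];L^2)}\ls h^{\frac s2},\qquad\|p_hv-u\|_{L^4([0,T])}\ls h^{\frac s2-\ep}.
\end{equation}

The error $w=u_h-v$ is a function on the lattice. It satisfies
\begin{equation}\label{error equation}
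i\partial_tw+\Delta_hw=\lambda\big(\N(v+w)-\N(v)\big)+r,
\end{equation}
where
$$r=(\Delta-\Delta_h)v+\lambda\big(\N(v)-P_{\le L}\N(u)\big).$$
By \eqref{data} and Lemma \ref{transfer}, $\|w(0)\|_{L_h^2}\ls h^{s/2}$.

\begin{lemma}[Consistency]\label{consistency}
We have $\Pi r=r$ and
$$\Big|\int_I\la r,\phi\ra\,dt\Big|\ls h^{\frac s2}\|\phi\|_{X_h^{1-b}}.$$
\end{lemma}

\begin{proof}
The frequencies of $r$ satisfy $|k|_\infty\le3L$, so $\Pi r=r$, and we may assume the same of the frequencies of $\phi$. In this range $|\omega_h-\omega_0|\ls1$, and hence $\|\phi\|_{X_h^{1-b}}\sim\|\phi\|_{X_0^{1-b}}$.

The first term of $r$ obeys $\|(\Delta-\Delta_h)v\|_{L^2}\ls h^2L^{4-s}\ls h^{s/2}$. For the second, put $v'=P_{\le L/4}u$. Since $P_{\le L}\N(v')=\N(v')$, we have
$$\N(v)-P_{\le L}\N(u)=P_{\le L}\big(\N(v)-\N(u)\big)+(1-P_{\le L})\big(\N(v)-\N(v')\big).$$
We move the projections onto $\phi$. For $f,g\in\{u,v,v'\}$, we have $|\N(f)-\N(g)|\ls(|f|^2+|g|^2)|f-g|$. Two applications of \eqref{bilinear 0} then give
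$$\int_I\int_{\T^2}|\N(f)-\N(g)||\phi|\ls\|f-g\|_{X_0^b(I)}\|\phi\|_{X_0^{1-b}}\ls L^{-s}\|\phi\|_{X_0^{1-b}}.\qedhere$$
\end{proof}

\subsection{Proof of Proposition \ref{general}}
We argue by continuity. Suppose that, for some $t_*\le T$,
\begin{equation}\label{bootstrap}
\|w\|_{C([0,t_*];L_h^2)}+\|w\|_{L^4([0,t_*])}\le h^\kappa.
\end{equation}
This holds with strict inequality at $t_*=0$ when $h$ is small. Write
$$w_\lo=\Pi w,\qquad w_\hi=(1-\Pi)w=(1-\Pi)u_h.$$

\medskip
\noindent\emph{Step 1: Energy.} We claim that
\begin{equation}\label{energy}
\|D_h^+u_h\|_{C([0,t_*];L_h^2)}\ls h^{\gamma-\frac34}.
\end{equation}
The $L_h^2$ norm of $u_h$ is bounded, so \eqref{GN} and \eqref{data} give $|E_h(u_h)|\ls h^{2\gamma-3/2}$. This proves the claim if $\lambda=1$.

If $\lambda=-1$, fix a large $K_0$ and write $u_h=P_{\le K_0}u+f$. By \eqref{bootstrap}, $\|f\|_{L_h^2}\le CK_0^{-s}+h^\kappa$. Applying \eqref{GN} to $f$, we find
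$$\|u_h\|_{L_h^4}^4\le C(K_0)+C\big(K_0^{-s}+h^\kappa\big)^2\|D_h^+u_h\|_{L_h^2}^2.$$
For large $K_0$ and small $h$, the last term is absorbed by the kinetic energy, and \eqref{energy} follows.

\medskip
\noindent\emph{Step 2: High frequencies.} By \eqref{v bounds} and \eqref{bootstrap}, $\|u_h\|_{L^4([0,t_*])}\ls1$. Lemma \ref{cutoff}, Proposition \ref{apriori} and \eqref{energy} therefore yield
\begin{equation}\label{high}
\|w_\hi\|_{C([0,t_*];L_h^2)}\ls h^{\frac14+\gamma},\qquad\|w_\hi\|_{L^4([0,t_*])}\ls h^\gamma|\log h|^{\frac12}.
\end{equation}
Together with \eqref{v bounds} and $\ep<\gamma$, the first bound gives
\begin{equation}\label{v high}
\|vw_\hi\|_{L^2([0,t_*])}\ls h^{\frac14+\gamma-\ep}+h^{\frac s2}.
\end{equation}

\medskip
\noindent\emph{Step 3: Low frequencies.} Let $I=[t_0,t_1]\subset[0,t_*]$. We apply $\Pi$ to \eqref{error equation} and estimate $w_\lo$ by \eqref{Duhamel}. Let $\|\phi\|_{X_h^{1-b}}\le1$. Since $|\N(v+w)-\N(v)|\ls|v|^2|w|+|w|^3$, we have
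\begin{align*}
&\Big|\int_I\la\N(v+w)-\N(v),\Pi\phi\ra\,dt\Big|\\
&\quad\ls\|v\,\Pi\phi\|_{L^2(I)}\big(\|vw_\lo\|_{L^2(I)}+\|vw_\hi\|_{L^2(I)}\big)+\|\Pi\phi\|_{L^4(I)}\|w\|_{L^4(I)}^3\\
&\quad\ls|I|^{\frac s{10}}\|w_\lo\|_{X_h^b(I)}+\|vw_\hi\|_{L^2(I)}+h^{-\ep}\|w\|_{L^4(I)}^3.
\end{align*}
Here we used \eqref{bilinear h}, and Lemma \ref{elliptic}(1) with $K=M$. The same lemma gives
\begin{equation}\label{low L4}
\|w_\lo\|_{L^4(I)}\ls h^{-\ep}\|w_\lo\|_{X_h^b(I)},
\end{equation}
while $\|w_\lo\|_{L^4(I)}\ls h^\kappa$ by \eqref{bootstrap} and Lemma \ref{cutoff}. Combining these with \eqref{high}, we get
$$h^{-\ep}\|w\|_{L^4(I)}^3\ls h^{2\kappa-2\ep}\|w_\lo\|_{X_h^b(I)}+h^{3\gamma-2\ep}.$$
Put $\mathcal R=h^{s/2}+h^{1/4+\gamma-\ep}+h^{3\gamma-2\ep}$. By \eqref{v high} and Lemma \ref{consistency}, we arrive at
$$\|w_\lo\|_{X_h^b(I)}\ls\|w_\lo(t_0)\|_{L_h^2}+\mathcal R+\big(|I|^{\frac s{10}}+h^{2\kappa-2\ep}\big)\|w_\lo\|_{X_h^b(I)}.$$
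The left-hand side is finite. Indeed, for fixed $h$, the function $\N(v+w)-\N(v)$ is bounded, and $r$ is controlled by Lemma \ref{consistency}. The last term can thus be absorbed if $h$ is small and $|I|\le c$, where $c$ is independent of $h$. Iterating over at most $1+T/c$ intervals, we find that $\|w_\lo\|_{X_h^b(I)}\ls\mathcal R$ on each of them.

\medskip
\noindent\emph{Step 4: Conclusion.} Step 3, \eqref{high} and \eqref{low L4} give
$$\|w\|_{C([0,t_*];L_h^2)}\ls\mathcal R,\qquad\|w\|_{L^4([0,t_*])}\ls h^{-\ep}\mathcal R+h^{\gamma-\ep}\ls h^{2\kappa-3\ep}.$$
For small $h$, this improves \eqref{bootstrap} by a factor $\frac12$. Hence these bounds hold with $t_*=T$. Since $p_hu_h-u=p_hw+(p_hv-u)$, the proposition follows from Lemma \ref{transfer}(1) and \eqref{v close}. \qed

\section{Proof of the divergence}\label{sec:div}

In this section, a function on $\T^2$ or $\T_h^2$ is called \emph{odd} if $f(x_2,x_1)=-f(x_1,x_2)$. The operators $d_h$, $\Delta_h$ and $U_h(t)$ preserve odd functions.

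\subsection{Flat waves and a smoothing estimate}
For $j\in\Z/2M\Z$, let
$$\Gamma_j=\{hm\in\T_h^2:m_1-m_2\equiv j\},\qquad\beta_j(hm)=(-1)^{m_1}\mathbf 1_{\Gamma_j}(hm).$$
The functions $\beta_j$ form an orthogonal basis of the space of functions with frequencies $k_1+k_2\equiv M$. On this space, $\Delta_h=-4h^{-2}$.

The reflection $(x_1,x_2)\mapsto(x_2,x_1)$ sends $\beta_{\pm1}$ to $-\beta_{\mp1}$. Hence
$$\beta=\beta_1+\beta_{-1}$$
is odd. Its modulus is the indicator function of $\Gamma=\Gamma_1\cup\Gamma_{-1}$, and $\|\beta\|_{L_h^q}^q=4\pi h$. Let $Q$ be the orthogonal projection onto $\beta^\perp$. It commutes with $\Delta_h$ and preserves odd functions.

The following estimate is of Kato smoothing type.

\begin{lemma}\label{smoothing}
Let $J=[t_0,t_1]$ have length at most $\tau\le1$, and put $\rho=(h\tau)^{1/4}$. Suppose that $w$, $G$ and $H$ are odd, that $Qw=w$, that $H$ is supported in $\Gamma$, and that
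$$i\partial_tw+\Delta_hw=Q(G+H).$$
Then
$$\|w\|_{C(J;L_h^2)}+\rho^{-1}\|\mathbf 1_\Gamma w\|_{L^2(J)}\ls\|w(t_0)\|_{L_h^2}+\|G\|_{L^1(J;L_h^2)}+\rho\|H\|_{L^2(J)}.$$
\end{lemma}

\begin{proof}
Let $Q'$ be the projection onto the frequencies with $k_1+k_2\not\equiv M$. An odd function $f$ satisfies $\la f,\beta_1\ra=\la f,\beta_{-1}\ra$. It follows that
\begin{equation}\label{QQ}
\mathbf 1_\Gamma Qf=\mathbf 1_\Gamma Q'f\quad\text{for odd }f,\qquad QH=Q'H.
\end{equation}
We claim that the operator
\begin{equation}\label{retarded}
F\mapsto\int_{t_0}^t\mathbf 1_\Gamma e^{i(t-t')\Delta_h}Q'\mathbf 1_\Gamma F(t')\,dt'
\end{equation}
has norm $O(\rho^2)$ on $L^2(J;L_h^2)$.

Both $\Delta_h$ and $\mathbf 1_\Gamma$ commute with the translation by $(h,h)$. We may therefore fix $n\equiv k_1+k_2$ with $n\not\equiv M$, and consider functions of the form $e^{ihnm_2}g(m_1-m_2)$. On these, \eqref{retarded} is a $2\times2$ matrix of convolutions in time, with kernels
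$$\mathbf 1_{[0,\tau]}(t)\frac1{2M}\sum_{k_1}e^{ihk_1(j-j')-it\omega_h(k_1,n-k_1)},\qquad j,j'=\pm1.$$
Here
$$\omega_h(k_1,n-k_1)=\frac4{h^2}-\frac4{h^2}\cos\frac{hn}2\cos h\Big(k_1-\frac n2\Big),\qquad\Big|\cos\frac{hn}2\Big|\gtrsim h.$$
The set where the cosine lies in an interval of length $\sigma$ consists of at most two arcs, of length $O(\sqrt\sigma)$. Hence, for all $E\in\R$ and $\nu>0$,
$$\#\{k_1:|\omega_h(k_1,n-k_1)-E|\le\nu\}\ls1+\sqrt{\nu/h}.$$
The Fourier transforms of the kernels are thus bounded by a constant times
$$\sup_Eh\sum_{k_1}\min\big\{\tau,|\omega_h(k_1,n-k_1)-E|^{-1}\big\}\ls h\sum_{l\ge0}2^{-l}\tau\Big(1+\sqrt{\frac{2^l}{h\tau}}\Big)\ls\sqrt{h\tau}.$$
This proves the claim.

Adding \eqref{retarded} to its adjoint and using the $TT^*$ argument, we obtain
$$\|\mathbf 1_\Gamma e^{it\Delta_h}Q'f\|_{L^2(J)}\ls\rho\|f\|_{L_h^2}.$$
The lemma follows from Duhamel's formula and \eqref{QQ}, by this estimate, its dual and the claim.
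\end{proof}

\subsection{Persistence of a flat wave}

\begin{proposition}\label{persistence}
Let $v_0$ be an odd trigonometric polynomial. There is $T_0\in(0,1]$ with the following property. For every $B\ge1$ and all sufficiently small $h$, the solution of \eqref{DNLS} with
$$u_h(0)=d_hv_0+Bh^{-\frac14}\beta$$
satisfies $\|u_h(t)\|_{L_h^4}\ge B/2$ for $0\le t\le T_0$.
\end{proposition}

\begin{proof}
The norm $\sum_k\la k\ra|\hat f(k)|$ is an algebra norm on the lattice, uniformly in $h$, because reduction modulo $2M$ does not increase $|k|$. It is preserved by $e^{it\Delta_h}$, and it is uniformly bounded for $f=d_hv_0$. By Picard iteration, there is $T_0\in(0,1]$, depending only on $v_0$, such that $v=U_h(t)d_hv_0$ obeys $|v|+|D_h^+v|\ls1$ on $[0,T_0]$. Since $v$ is odd, it vanishes on $\Gamma_0$. Consequently,
\begin{equation}\label{v small}
|v|\ls h\quad\text{on }\Gamma,\qquad\|\mathbf 1_\Gamma v\|_{L_h^2}\ls h^{\frac32}.
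\end{equation}
In this proof, implicit constants may depend on $v_0$ but not on $B$.

Write $u_h=v+\alpha(t)\beta+w$ with $Qw=w$, so that $\alpha(0)=Bh^{-1/4}$ and $w(0)=0$. We have $\N(u_h)-\N(v)=|\alpha|^2\alpha\beta+G+H$, where
$$G=\N(v+w)-\N(v),\qquad H=\N(v+w+\alpha\beta)-\N(v+w)-\N(\alpha\beta).$$
The functions $w$, $G$ and $H$ are odd, and $H$ is supported in $\Gamma$. Since $Q\beta=0$, the equations for $w$ and $\alpha$ are
\begin{align}
i\partial_tw+\Delta_hw&=\lambda Q(G+H),\label{w equation}\\
i\dot\alpha&=\big(4h^{-2}+\lambda|\alpha|^2\big)\alpha+\frac\lambda{4\pi h}\la G+H,\beta\ra.\label{alpha equation}
\end{align}

Suppose that on $[0,t_*]\subset[0,T_0]$ we have
\begin{equation}\label{bootstrap 2}
\|w\|_{L_h^2}\le h,\qquad\big||\alpha|-Bh^{-\frac14}\big|\le1.
\end{equation}
Then $|w|\le1$ pointwise, and therefore
$$|G|\ls|w|,\qquad|H|\ls B^2h^{-\frac12}\mathbf 1_\Gamma(|v|+|w|).$$
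Let $J=[t_0,t_1]\subset[0,t_*]$ have length at most $\tau$, and let $Z$ be the left-hand side of the estimate in Lemma \ref{smoothing}. By that lemma, \eqref{w equation} and \eqref{v small},
\begin{align*}
Z&\ls\|w(t_0)\|_{L_h^2}+\tau Z+\rho B^2h^{-\frac12}\big(h^{\frac32}+\rho Z\big)\\
&\ls\|w(t_0)\|_{L_h^2}+B^2h^{\frac54}+B^2\tau^{\frac12}Z.
\end{align*}
We choose $\tau=cB^{-4}$ with $c$ small, and absorb the last term. Iterating over $O(B^4)$ intervals gives
$$\|w\|_{C([0,t_*];L_h^2)}\le C_Bh^{\frac54},\qquad\|\mathbf 1_\Gamma w\|_{L^2([0,t_*])}\le C_Bh^{\frac32},$$
with $C_B$ independent of $h$. It follows from \eqref{alpha equation} and \eqref{v small} that, for $t\le t_*$,
$$\big||\alpha(t)|-Bh^{-\frac14}\big|\ls h^{-\frac12}\|\mathbf 1_\Gamma(G+H)\|_{L^1([0,t_*];L_h^2)}\le C_B'h^{\frac12}.$$

For small $h$, these bounds improve \eqref{bootstrap 2}, which therefore holds on $[0,T_0]$. In particular, $|u_h|\ge\frac12Bh^{-1/4}$ on $\Gamma$, and hence $\|u_h\|_{L_h^4}^4\ge4\pi(B/2)^4$.
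\end{proof}

\subsection{Proof of Theorem \ref{divergence}}
Let $\mathcal F$ be the Fr\'echet space of odd functions in $\bigcap_{s<1/4}H^s(\T^2)$. For $n\ge1$, let $\mathcal O_n$ be the set of $u_0\in\mathcal F$ such that
$$\|p_hU_h(t)d_hu_0\|_{L^4([0,1/n]\times\T^2)}>n\quad\text{for some }h<\tfrac1n.$$
For each fixed $h$, this norm depends continuously on $u_0$. Hence $\mathcal O_n$ is open.

To show that $\mathcal O_n$ is dense, let $v_0$ be an odd trigonometric polynomial. Such functions are dense in $\mathcal F$. Let $g_h$ be the step function which equals $Bh^{-1/4}\beta(x)$ on the cell $x+[0,h)^2$. Then $g_h$ is odd, $d_hg_h=Bh^{-1/4}\beta$, and $\|g_h\|_{L^2}\ls Bh^{1/4}$. As $g_h$ is constant on cells,
$$\|g_h(\cdot+y)-g_h\|_{L^2}^2\ls\min\{1,|y|/h\}\|g_h\|_{L^2}^2.$$
Integrating this against $|y|^{-2-2s}$, we obtain
$$\|g_h\|_{H^s}\ls_sBh^{\frac14-s},\qquad0<s<\tfrac12.$$
Thus $v_0+g_h\to v_0$ in $\mathcal F$ as $h\to0$, for each fixed $B$.

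On the other hand, Proposition \ref{persistence} and Lemma \ref{transfer}(1) give, for small $h$,
$$\|p_hU_h(t)d_h(v_0+g_h)\|_{L^4([0,1/n]\times\T^2)}\gtrsim B\min\{T_0,\tfrac1n\}^{\frac14}.$$
Since $T_0$ does not depend on $B$, we can choose $B$ so that $v_0+g_h\in\mathcal O_n$ for all small $h$. Hence $\mathcal O_n$ is dense.

By Baire's theorem, $\bigcap_n\mathcal O_n$ is a dense $G_\delta$ subset of $\mathcal F$. Its elements have the property stated in Theorem \ref{divergence}, and by density they include data of arbitrarily small $L^2$ norm. \qed

\end{document}
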